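# The globalization problem for twisted partial actions: a countability dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every unital twisted partial action of a group $G$ on a unital ring is globalizable if and only if $G$ is countable. The same dichotomy holds for uniqueness of the globalization, and for unital C\*-algebras. For every $n\ge1$ we determine the groups all of whose partial $n$-cocycles are globalizable. We also compute the partial cohomological dimension of every infinite group: it is $\max\{\operatorname{cd}G,\operatorname{hd}G+m\}$ if $|G|=\aleph_m$ with $m<\omega$, and infinite if $|G|\ge\aleph_\omega$. This disproves two conjectures of Alves, Dokuchaev and Kochloukova.

## 1. Introduction

Twisted partial actions were introduced by Exel [E1]. The globalization problem asks when such an action is the restriction of a twisted global action to an ideal. On a unital ring, a necessary condition is that all the domains be unital rings. Actions with this property are called *unital*.

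### Previous results

- For untwisted actions the condition is sufficient, and the untwisted globalization is unique (Dokuchaev–Exel [DE]).
- For twisted actions, Dokuchaev, Exel and Simón [DES] reduced the problem to an extension problem for the twisting. They solved it when the ring is a product of indecomposable rings. For those rings they also proved uniqueness, provided the globalization has an identity.
- Dokuchaev, Khrypchenko and Simón [DKS] proved existence and uniqueness of globalizations of partial $n$-cocycles with values in products of commutative indecomposable rings.
- Alves, Dokuchaev and Kochloukova [ADK] introduced the partial cohomological dimension $\operatorname{cd}^{\rm par}_KG$ over a field $K$ and proved $\operatorname{cd}^{\rm par}_KG\ge\operatorname{cd}_KG$. They conjectured equality for all groups (Conjecture D), and in particular for free groups (Conjecture E).
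- Jerez [J] proved that equality for countable groups. He also expressed the cohomology of partial representations of countable groups as ordinary group cohomology. In view of this, we claim no novelty for the countable cases of Theorems C and D below.

### New results

"Countable" includes finite. All results are theorems of ZFC.

**Theorem A.** *Fix a field $k$. For a group $G$ the following are equivalent.*

1. *$G$ is countable.*
2. *Every unital twisted partial action of $G$ on a unital ring is globalizable.*
3. *Every unital twisted partial action of $G$ on a reduced commutative unital $k$-algebra is globalizable.*
4. *Every unital twisted partial action of $G$ on a unital C\*-algebra has a C\*-globalization.*
5. *Any two globalizations of any unital twisted partial action of $G$ are equivalent.*

*In (4) one may restrict to commutative C\*-algebras. Statement (5) may be read for rings or for C\*-algebras.*

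The positive half is a case of a theorem about arbitrary groups. Let $\kappa$ be an infinite cardinal. An action on $A$ with domains $D_g$ has *type at most $\kappa$* if there is $T\subseteq G$ with $|T|\le\kappa$ and
$$A=\sum_{t\in T}D_{gt}\qquad\text{for all }g\in G.$$
The set $T=G$ always satisfies this equation.

Call $A$ *$\kappa$-complete* if, for each orthogonal family $(p_i)$ of fewer than $\kappa$ central idempotents, there is a central idempotent $p$ above all $p_i$ such that $pA\to\prod_ip_iA$ is bijective. Every unital ring is $\aleph_0$-complete. A product of indecomposable rings is $\kappa$-complete for every $\kappa$.

**Theorem B.** *A unital twisted partial action of type at most $\kappa$ on a $\kappa$-complete ring has a globalization, unique up to equivalence. For $\kappa=\aleph_0$ this also holds in the category of C\*-algebras.*

Theorem B contains the existence and uniqueness theorems of [DES], and it does not require the globalization to have an identity.

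Write $\operatorname{hd}_K$ and $\operatorname{cd}_K$ for the ordinary homological and cohomological dimensions over $K$.

**Theorem C.** *Let $n\ge1$. All partial $n$-cocycles of $G$, for all unital partial actions on commutative rings, are globalizable if and only if either $G$ is countable, or $|G|=\aleph_m$ with $m<\omega$ and*
$$m+\operatorname{hd}_{\mathbb Z}G<n.$$

**Theorem D.** *Let $K$ be a nonzero commutative ring. If $|G|=\aleph_m$ with $m<\omega$, then*
$$\operatorname{cd}^{\rm par}_KG=\max\{\operatorname{cd}_KG,\ \operatorname{hd}_KG+m\}.$$
*If $|G|\ge\aleph_\omega$, then $\operatorname{cd}^{\rm par}_KG=\infty$.*

Thus a free group of rank $\aleph_m$ has partial cohomological dimension $m+1$. Conjectures D and E of [ADK] fail for every uncountable free group.

Section 3 proves Theorem B by an explicit formula. All the negative results come from one inequality, Theorem 4.2, which is applied in Sections 5 and 6.

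## 2. Preliminaries

### 2.1. Actions and globalizations

We write $A^\times$ for the group of units and $M(B)$ for the multiplier ring.

A *unital twisted partial action* $(\alpha,w)$ of $G$ on a unital ring $A$ consists of central idempotents $1_g$, ideals $D_g=1_gA$, isomorphisms $\alpha_g:D_{g^{-1}}\to D_g$, and elements $w_{g,h}\in(D_gD_{gh})^\times$. One requires $1_1=1_A$, $\alpha_1=\mathrm{id}$, $w_{1,g}=w_{g,1}=1_g$, and
$$\alpha_g(1_{g^{-1}}1_h)=1_g1_{gh},\qquad \alpha_g\alpha_h=\operatorname{Ad}(w_{g,h})\alpha_{gh}\ \text{ on }D_{h^{-1}}D_{(gh)^{-1}},$$
$$\alpha_x(1_{x^{-1}}w_{y,z})\,w_{x,yz}=w_{x,y}\,w_{xy,z}.\tag{2.1}$$

A *twisted action* $(B,\beta,u)$ consists of automorphisms $\beta_g$ of a ring $B$ and units $u_{g,h}\in M(B)^\times$, with $\beta_1=\mathrm{id}$, $u_{1,g}=u_{g,1}=1$, and
$$\beta_g\beta_h=\operatorname{Ad}(u_{g,h})\beta_{gh},\qquad \beta_x(u_{y,z})u_{x,yz}=u_{x,y}u_{xy,z}.$$
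It is a *globalization* of $(\alpha,w)$ if $A$ is an ideal of $B$ and
$$B=\sum_g\beta_g(A),\quad D_g=A\cap\beta_g(A),\quad \beta_g|_{D_{g^{-1}}}=\alpha_g,\quad 1_g1_{gh}u_{g,h}=w_{g,h}.$$

Units $\varepsilon_g\in M(B)^\times$ with $\varepsilon_1=1$ define another twisted action, the *perturbation*
$$\beta'_g=\operatorname{Ad}(\varepsilon_g)\beta_g,\qquad u'_{g,h}=\varepsilon_g\beta_g(\varepsilon_h)u_{g,h}\varepsilon_{gh}^{-1}.$$
Perturbations can be composed and inverted. Two globalizations are *isomorphic* if a ring isomorphism that is the identity on $A$ carries one twisted action to the other. They are *equivalent* if one is isomorphic to a perturbation of the other. For unital $B$ this is the equivalence of [DES, §8].

In the C\*-setting, all isomorphisms preserve the involution, $w,u,\varepsilon$ are unitary, and $\sum_g\beta_g(A)$ is only required to be dense in $B$. That algebraic sum is then a globalization in the ring sense.

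In a globalization, put $z_g=\beta_g(1_A)$. These are central idempotents of $M(B)$, and
$$z_gB=\beta_g(A),\qquad z_1z_g=1_g,\qquad\beta_g(z_h)=z_{gh}.$$
On the centre of $M(B)$, $\beta$ is an ordinary action. Since $B=\sum z_xB$, the map $b\mapsto(z_xb)_x$ identifies
$$M(B)=\Big\{(b_x)\in\prod_{x\in G}z_xB:\ z_yb_x=z_xb_y\text{ for all }x,y\Big\}.\tag{2.2}$$
In the C\*-setting one takes bounded families.

### 2.2. Two quoted results

**Lemma 2.1** ([DES, Theorem 4.1]). *Suppose that $\tilde w_{g,h}\in A^\times$ satisfy $\tilde w_{1,g}=\tilde w_{g,1}=1$, $\ 1_g1_{gh}\tilde w_{g,h}=w_{g,h}$, and*
$$\alpha_g(1_{g^{-1}}\tilde w_{h,l})\,\tilde w_{g,hl}=1_g\,\tilde w_{g,h}\,\tilde w_{gh,l}.\tag{2.3}$$
*Then $(\alpha,w)$ is globalizable.*

**Lemma 2.2** ([DES, Lemma 8.2]). *Two globalizations $(B,\beta,u)$ and $(B',\beta',u')$ of $(\alpha,w)$ with $1_Au_{g,h}=1_Au'_{g,h}$ for all $g,h$ are isomorphic, via $\beta_g(a)\mapsto\beta'_g(a)$.*

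Both lemmas hold for C\*-algebras. The globalization in Lemma 2.1 is built inside $A^G$, using the embedding $a\mapsto(\alpha_{t^{-1}}(1_ta))_t$ and the formulas
$$\beta_g(f)(t)=\tilde w_{t^{-1},g}\,f(g^{-1}t)\,\tilde w_{t^{-1},g}^{-1},\qquad u_{g,h}(t)=\tilde w_{t^{-1},g}\tilde w_{t^{-1}g,h}\tilde w_{t^{-1},gh}^{-1}.$$
For unitary $\tilde w$ this takes place in $\ell^\infty(G,A)$, and we take the closure. The isomorphism in Lemma 2.2 preserves the involution. It is therefore isometric on each finite sum of the ideals $\beta_g(A)$, and extends to the closures.

In the untwisted case, taking $\tilde w=1$ gives the unique globalization with $u=1$. This is the *enveloping action* of [DE].

### 2.3. Chains and partial cochains

Let $K$ be a nonzero commutative ring. For a set $S$ and $n\ge-1$, let $C_n(S)$ be the free $K$-module on $S^{n+1}$, so that $C_{-1}(S)=K$. Let $\partial$ be the usual alternating boundary. This complex is exact when $S\ne\emptyset$, and $C_\bullet(G)$ is the standard free $KG$-resolution of $K$.

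Let $\alpha$ be an untwisted unital partial action on a commutative ring $A$, with enveloping action $(B,\beta)$. Then $B$ and $M(B)$ are commutative. Write the $G$-module $W=M(B)^\times$ additively. The maps $b\mapsto z_gb+1-z_g$ are commuting idempotent endomorphisms $e_g$ of $W$. For $\sigma=(g_0,\dots,g_n)$ put $e_\sigma=e_{g_0}\cdots e_{g_n}$.

A *global $n$-cochain* is an equivariant map $u:G^{n+1}\to W$. Its coboundary is $\sigma\mapsto u(\partial\sigma)$. A *partial $n$-cochain* is an equivariant map $\tau$ with $\tau(\sigma)\in e_\sigma W$. Its coboundary is
$$(\delta\tau)(\sigma)=e_\sigma\tau(\partial\sigma).$$
Evaluation at $(1,x_1,x_1x_2,\dots,x_1\cdots x_n)$ identifies this with the partial cochain complex of [DK].

The restriction $(\operatorname{res}u)(\sigma)=e_\sigma u(\sigma)$ is a cochain map. A partial cocycle is *globalizable*, in the sense of [DKS], if it is the restriction of a global cocycle. Since $\operatorname{res}$ is surjective on cochains, globalizability depends only on the partial cohomology class.

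## 3. Proof of Theorem B

A *partition* of a unital ring $A$ is an orthogonal family $(p_i)$ of central idempotents such that $A\to\prod p_iA$ is bijective. Zero members are allowed. The common refinement of two partitions is a partition. We may therefore define units, and check identities, one piece at a time.

The next lemma is an algebraic form of the standard retraction of an ample groupoid onto a full clopen subset of its unit space; compare [M].

**Lemma 3.1.** *Under the hypotheses of Theorem B there are central idempotents $p(g,s)\in A$, for $g,s\in G$, such that:*

1. *for each $g$, the family $(p(g,s))_s$ is a partition of $A$;*
2. *$p(g,s)\le1_s$ and $p(g,g)=1_g$;*
3. *$\alpha_g(1_{g^{-1}}p(h,s))=1_g\,p(gh,gs)$.*

*If $\kappa=\aleph_0$, each of these partitions has finitely many nonzero members.*

*Proof.* The idempotent $p$ in the definition of $\kappa$-completeness is the supremum of the $p_i$. Indeed, if $q$ is another upper bound, then $p(1-q)$ maps to zero in $\prod p_iA$.

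We may assume $1\in T$. Well-order $T$ in order type at most $\kappa$, with least element $1$. Put $p(g,s)=0$ for $s\notin gT$, and define recursively
$$p(g,gt)=1_{gt}\Big(1-\bigvee_{t'<t}p(g,gt')\Big),\qquad t\in T.$$
For fixed $g$ these idempotents are orthogonal, and (2) is clear.

Finitely many of the $D_{gt}$ sum to $A$. If $t_0$ is the largest index needed, then $\bigvee_{t\le t_0}p(g,gt)=1$, and all later terms vanish. There are fewer than $\kappa$ indices $t\le t_0$. This proves (1) and the last assertion.

The maps $q\mapsto\alpha_g(1_{g^{-1}}q)$ and $q\mapsto1_gq$ are Boolean homomorphisms from the central idempotents of $A$ to those of $D_g$. Both preserve existing suprema. The first sends $1_{ht}$ to $1_g1_{ght}$, which is the image of $1_{ght}$ under the second. Induction on $t$ gives (3). ∎

### Existence

Define $\tilde w_{g,h}\in A^\times$ by
$$\tilde w_{g,h}=w_{s,s^{-1}t}\quad\text{on the piece }p(g,s)\,p(gh,t).\tag{3.1}$$
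The piece lies below $1_s1_t$, so this does define a unit.

If $g=1$, only pieces with $s=1$ are nonzero. If $h=1$, only pieces with $s=t$ are nonzero. Hence $\tilde w_{1,h}=\tilde w_{g,1}=1$. Taking $s=g$ and $t=gh$ gives $1_g1_{gh}\tilde w_{g,h}=w_{g,h}$.

Both sides of (2.3) lie in $D_g$, so it suffices to compare them on each piece
$$q=1_g\,p(gh,s)\,p(ghl,t)=\alpha_g\big(1_{g^{-1}}\,p(h,g^{-1}s)\,p(hl,g^{-1}t)\big).$$
Since $1_g=p(g,g)$, the two sides become
$$q\,\alpha_g(1_{g^{-1}}w_{g^{-1}s,\,s^{-1}t})\,w_{g,g^{-1}t}\qquad\text{and}\qquad q\,w_{g,g^{-1}s}\,w_{s,s^{-1}t}.$$
They agree by (2.1) for the triple $(g,g^{-1}s,s^{-1}t)$. Lemma 2.1 now gives a globalization.

### Uniqueness

Let $(B,\beta,u)$ be any globalization. We will perturb it to a globalization with $1_Au'_{g,h}=\tilde w_{g,h}$. Since $\tilde w$ does not depend on $B$, Lemma 2.2 will then give uniqueness.

By Lemma 3.1(3), the elements $\beta_x(p(x^{-1}g,x^{-1}s))$, for $x\in G$, form a compatible family in (2.2). They define a central idempotent $\hat p(g,s)\in M(B)$, and
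$$z_1\hat p(g,s)=p(g,s),\quad \hat p(g,s)\le z_s,\quad\hat p(g,g)=z_g,\quad\beta_x(\hat p(g,s))=\hat p(xg,xs).\tag{3.2}$$
The family $(\hat p(g,s))_s$ induces a partition of each $z_xB$. By (2.2) it is a partition of $M(B)$.

Define $\varepsilon_g\in M(B)^\times$ by
$$\varepsilon_g=u_{s,s^{-1}t}\,u_{g,g^{-1}t}^{-1}\quad\text{on }\hat p(1,s)\,\hat p(g,t).$$
Then $\varepsilon_1=1$, and $\varepsilon_g=1$ on $z_1z_g=1_g$. The perturbation $(\beta',u')$ therefore satisfies $\beta'_g(A)=\beta_g(A)$ and $\beta'_g|_{D_{g^{-1}}}=\alpha_g$.

To compute $u'$, work in the crossed product $M(B)*G$. It has units $U_g$ with $U_gb=\beta_g(b)U_g$ and $U_gU_h=u_{g,h}U_{gh}$. The units $V_g=\varepsilon_gU_g$ satisfy $V_gV_h=u'_{g,h}V_{gh}$ and
$$\hat p(1,s)\hat p(g,t)\,V_g=\hat p(1,s)\hat p(g,t)\,U_sU_{s^{-1}t}U_{g^{-1}t}^{-1}.\tag{3.3}$$

Let $q=p(g,s)p(gh,t)$. Since $q\le z_1=\hat p(1,1)$, equation (3.3) gives
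$$qV_g=qU_sU_{g^{-1}s}^{-1},\qquad qV_{gh}=qU_tU_{(gh)^{-1}t}^{-1}.$$
By (3.2) we also have $qV_g=qV_g\,\hat p(1,g^{-1}s)\hat p(h,g^{-1}t)$. Applying (3.3) to $V_h$, we obtain
$$qV_gV_h=qU_sU_{g^{-1}s}^{-1}\,U_{g^{-1}s}U_{s^{-1}t}U_{(gh)^{-1}t}^{-1}=u_{s,s^{-1}t}\,qV_{gh}.$$
As $q\le1_s1_t$, it follows that $qu'_{g,h}=qw_{s,s^{-1}t}=q\tilde w_{g,h}$. Hence $1_Au'_{g,h}=\tilde w_{g,h}$. In particular $(B,\beta',u')$ is a globalization of $(\alpha,w)$, as required.

In the C\*-case with $\kappa=\aleph_0$, only finitely many pieces meet each $z_x$, and the elements being glued are unitary. Thus $\tilde w_{g,h}$ and $\varepsilon_g$ are unitary, and the same proof applies. ∎

## 4. Extension rules

Give the power set $2^G$ the product topology and the left translation action. A function on a subset of $2^G$ is *finitely determined* if its value at $S$ depends only on $S\cap E$, for some fixed finite set $E$.

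**Definition 4.1.** A *rule of degree $n\ge0$* for $G$ over $K$ is a family of $K$-linear maps
$$\varphi_S:C_n(G)\to\partial C_n(S),\qquad S\subseteq G,$$
such that:

- **(R1)** $\varphi_S=\partial$ on $C_n(S)$;
- **(R2)** $\varphi_S\partial=0$;
- **(R3)** $\varphi_{gS}(gc)=g\varphi_S(c)$;
- **(R4)** for each $c$, the function $S\mapsto\varphi_S(c)$ is finitely determined.

**Theorem 4.2.** *Let $m<\omega$. If $|G|\ge\aleph_m$ and $G$ has a rule of degree $n$ over $K$, then*
$$n>m+\operatorname{hd}_KG.$$

An infinite group has no rule of degree $0$. Indeed, by (R1) and (R2) the value $\varphi_S(g)\in K$ would be $1$ for $S\neq\emptyset$, while it is $0$ for $S=\emptyset$. This contradicts (R4).

For a map $\pi$ from a subset of $G$ to $G$, we use the prism operator
$$\Delta_\pi(g_0,\dots,g_r)=\sum_{i=0}^r(-1)^i(\pi g_0,\dots,\pi g_i,g_i,\dots,g_r),$$
with $\Delta_\pi=0$ on $C_{-1}$. It satisfies
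$$\partial\Delta_\pi+\Delta_\pi\partial=\mathrm{id}-\pi.\tag{4.1}$$

**Lemma 4.3 (averaging).** *If $G$ is infinite and has a rule of degree $n\ge1$, then $\operatorname{hd}_KG<n$.*

*Proof.* Put $Z=\partial C_n(G)$. We first show that, for any finitely many elements of $Z$, there is a $KG$-map $C_{n-1}(G)\to Z$ fixing all of them.

Fix $j\ge0$ and distinct elements $t_0,\dots,t_j\in G$. Let
$$Y_j=\{S\subseteq G:\ |G\setminus S|\le j\}.$$
For $S\in Y_j$ define $\pi_S:G\to S$ by $\pi_S(g)=gt_i$, where $i$ is least with $gt_i\in S$. Set
$$\theta_S=(\partial-\varphi_S)\Delta_{\pi_S}:C_{n-1}(G)\to Z.$$
Then $\theta_{gS}(gb)=g\theta_S(b)$. For each $b$, the chain $\Delta_{\pi_S}b$ is a finitely determined function of $S$, so it takes finitely many values. By (R4), $S\mapsto\theta_S(b)$ is finitely determined on $Y_j$.

The map $\partial-\varphi_S$ kills both $C_n(S)$ and $\partial C_{n+1}(G)$. So (4.1) gives
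$$\theta_S(\partial c)=\partial c-\varphi_S(c),\qquad c\in C_n(G).\tag{4.2}$$

We now average over $S$ with an invariant integer-valued measure. For a finitely determined function $f$ from $Y_j$ to a $K$-module, put
$$\hat f(I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}f(G\setminus J)\quad(I\subseteq G,\ |I|\le j),\qquad\mu_j(f)=\sum_{|I|\le j}\hat f(I).$$
If $f$ depends only on $S\cap E$, then $\hat f(I)=0$ unless $I\subseteq E$, because otherwise the terms cancel in pairs. So the sum defining $\mu_j(f)$ is finite. The operation $\mu_j$ is linear, commutes with linear maps of the target, and is invariant under translation of $S$. If moreover $|E|\le j$, Möbius inversion gives
$$\mu_j(f)=f(G\setminus E).\tag{4.3}$$

It follows that $\Theta_j(b)=\mu_j(S\mapsto\theta_S(b))$ defines a $KG$-map $C_{n-1}(G)\to Z$. Suppose $E$ determines $S\mapsto\varphi_S(c)$ on $2^G$, and $j\ge|E|$. By (4.2) and (4.3),
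$$\Theta_j(\partial c)=\partial c-\varphi_{G\setminus E}(c)=\partial c-\varphi_\emptyset(c)=\partial c.$$
Thus each element of $Z$ is fixed by $\Theta_j$ for all large $j$.

For any right $KG$-module $V$ we have
$$H_n(G,V)=\ker\big(V\otimes_{KG}Z\to V\otimes_{KG}C_{n-1}(G)\big).$$
Let $\sum v_i\otimes\zeta_i$ lie in this kernel. Choose $\Theta_j$ fixing all the $\zeta_i$. Applying $1\otimes\Theta_j$ shows that $\sum v_i\otimes\zeta_i=0$. Hence $H_n(G,-)=0$. ∎

The next step uses a closing-off argument of the kind familiar from Osofsky's work on homological dimension [O].

**Lemma 4.4 (descent).** *Let $m,n\ge1$. Suppose $|G|\ge\aleph_m$ and $G$ has a rule of degree $n$. Then every finitely generated subgroup $H_0$ lies in a subgroup $H$ of cardinality $\aleph_{m-1}$ that has a rule of degree $n-1$.*

*Proof.* For each tuple $\sigma\in G^{n+1}$, (R4) shows that only finitely many group elements occur in the chains $\varphi_S(\sigma)$ as $S$ varies. Start with a set of size $\aleph_{m-1}$ containing $H_0$. Close it, in countably many steps, under the group operations and under adjoining these elements. We obtain a subgroup $H$ of size $\aleph_{m-1}$ with
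$$\varphi_S(C_n(H))\subseteq C_{n-1}(H)\qquad\text{for all }S\subseteq G.\tag{4.4}$$

Choose $x\notin H$. Let $\pi:H\to Hx$ be the map $h\mapsto hx$, and put $\Delta=\Delta_\pi$. Let $\operatorname{pr}:C_{n-1}(G)\to C_{n-1}(H)$ be the projection that kills tuples not contained in $H$. For $S\subseteq H$ define
$$\psi_S=\partial\circ\operatorname{pr}\circ\,\varphi_{S\cup Hx}\circ\Delta:\ C_{n-1}(H)\to\partial C_{n-1}(S).$$
Conditions (R3) and (R4) for $H$ are inherited from $\varphi$.

If $c\in C_{n-1}(S)$, then $\Delta c\in C_n(S\cup Hx)$, so
$$\varphi_{S\cup Hx}(\Delta c)=\partial\Delta c=c-\pi c-\Delta\partial c.$$
Every tuple in the last two terms has an entry in $Hx$. Hence $\psi_S(c)=\partial c$, which is (R1).

If $c\in C_n(H)$, then
$$\varphi_{S\cup Hx}(\Delta\partial c)=\varphi_{S\cup Hx}(c-\pi c-\partial\Delta c)=\varphi_{S\cup Hx}(c)-\partial\pi c.$$
The projection kills $\partial\pi c$. By (4.4) it fixes $\varphi_{S\cup Hx}(c)$, which is a boundary. Hence $\psi_S(\partial c)=0$, which is (R2). ∎

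*Proof of Theorem 4.2.* We have seen that $n\ge1$. We argue by induction on $m$, the case $m=0$ being Lemma 4.3. For $m\ge1$, Lemma 4.4 and the induction hypothesis give
$$n-1>m-1+\operatorname{hd}_KH\ge m-1+\operatorname{hd}_KH_0$$
for every finitely generated $H_0\le G$. Homology commutes with directed unions, so $\operatorname{hd}_KG$ is the supremum of the numbers $\operatorname{hd}_KH_0$. ∎

Globalizations will supply families that are only locally constant on
$$Y=2^G\setminus\{\emptyset\}.$$
For uncountable $G$ this is enough.

**Lemma 4.5.** *Let $G$ be uncountable and $n\ge1$. Suppose linear maps $\varphi_S:C_n(G)\to\partial C_n(S)$, for $S\in Y$, satisfy (R1)–(R3), and each $S\mapsto\varphi_S(c)$ is locally constant on $Y$. Then setting $\varphi_\emptyset=0$ gives a rule.*

*Proof.* Fix $c$ and put $f(S)=\varphi_S(c)$. The set $\{S:g\in S\}$ is compact, so on it $f$ is determined by some finite set $E_g$. Choose a countably infinite $I\subseteq G$ with $E_g\subseteq I$ for all $g\in I$, and choose $x\notin I$.

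Then $f(S)=f(S\cup\{x\})$ whenever $S$ meets $I$. Such sets are dense in $Y$ and both sides are locally constant. So the equality holds on all of $Y$, and $E_x$ determines $f$ on $Y$.

Take distinct $a,b\notin E_x$. The common value of $f$ on nonempty sets disjoint from $E_x$ lies in $C_{n-1}(\{a\})\cap C_{n-1}(\{b\})=0$. Hence (R4) holds on all of $2^G$. ∎

## 5. Proof of Theorem A

Theorem B shows that (1) implies all the other statements. In this section $G$ is uncountable, and we show that they all fail.

### 5.1. A tautological cocycle

Fix $n\ge1$ and use integral chains. Put $N=\partial C_n(G)$ and $N_S=\partial C_n(S)$. These are free abelian groups. We treat two cases together:

- $\Lambda=k[N]$ with the discrete topology, and $\Lambda_S=k[N_S]\subseteq\Lambda$;
- $\Lambda=C^*(N)$ with the norm topology, and $\Lambda_S=C^*(N_S)\subseteq\Lambda$.

Write $\chi^\nu\in\Lambda$ for the element corresponding to $\nu\in N$. In the first case every unit is a scalar multiple of a unique $\chi^\nu$. In the second, $\Lambda=C(\widehat N)$ with $\widehat N$ a compact connected abelian group. By the Bohr–van Kampen theorem [vK], every unit then has the form $\chi^\nu\exp(a)$ for a unique $\nu$.

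In both cases we obtain a locally constant, $G$-equivariant homomorphism
$$\deg:\Lambda^\times\to N,\qquad\deg\chi^\nu=\nu.$$
The same description of units applies to $\Lambda_S$, so $\deg(\Lambda_S^\times)\subseteq N_S$.

Let $Q$ be the ring of continuous functions $f:Y\to\Lambda$ with $f(S)\in\Lambda_S$ for all $S$. The group $G$ acts on it by $\beta_g(f)(S)=g\cdot f(g^{-1}S)$. Let $z_g\in Q$ be the indicator function of the compact open set $\{S:g\in S\}$, and put
$$A=z_1Q,\qquad B=\sum_gz_gQ.$$
In the first case $A$ is a reduced commutative unital $k$-algebra. In the second it is a commutative unital C\*-algebra. The restriction $\alpha$ of $\beta$ to $A$ is a unital partial action. Its enveloping action, as a ring, is $(B,\beta)$, and $M(B)=Q$ by (2.2).

Define
$$\tau(\sigma)(S)=\begin{cases}\chi^{\partial\sigma}&\text{if }\sigma\in S^{n+1},\\ 1&\text{otherwise.}\end{cases}$$
This is a partial $n$-cocycle because $\partial^2=0$.

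**Proposition 5.1.** *If $\tau$ is globalizable, then $n>m+\operatorname{hd}_{\mathbb Z}G$ for every $m<\omega$ with $\aleph_m\le|G|$.*

*Proof.* Let $u$ be a global cocycle restricting to $\tau$. Put $\varphi_S(\sigma)=\deg\big(u(\sigma)(S)\big)\in N_S$. This is locally constant on $Y$. It satisfies (R1) because $u$ restricts to $\tau$, (R2) because $u$ is a cocycle, and (R3) because $u$ is equivariant. Apply Lemma 4.5 and Theorem 4.2. ∎

### 5.2. Failure of existence

Take $n=2$. Since $G$ contains a nontrivial cyclic subgroup, $\operatorname{hd}_{\mathbb Z}G\ge1$. Proposition 5.1 with $m=1$ shows that $\tau$ is not globalizable.

We normalize $\tau$, using additive notation. Let $\lambda$ be the partial $1$-cochain with $\lambda(g,g)=\tau(g,g,g)$ and $\lambda(g,h)=0$ for $g\ne h$. Since $\partial(g,g,h)=(g,g)$ and $\partial(g,h,h)=(h,h)$, the cocycle $\tau'=\tau-\delta\lambda$ vanishes on all tuples $(g,g,h)$ and $(g,h,h)$. It is not globalizable, being cohomologous to $\tau$. Thus
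$$w_{g,h}=1_g1_{gh}\,\tau'(1,g,gh)$$
makes $(\alpha,w)$ a unital twisted partial action on $A$. The twisting is unitary in the C\*-case.

Suppose $(\alpha,w)$ had a ring globalization $(B',\beta',u')$. The ring $B'$ is a sum of commutative unital ideals, so $B'$ and $M(B')$ are commutative. Hence $\beta'$ is an ordinary action, and $(B',\beta',1)$ is an enveloping action of $\alpha$. Lemma 2.2 identifies it with $(B,\beta,1)$. Then $u'$, written homogeneously, globalizes $\tau'$. This is a contradiction.

A C\*-globalization would contain a ring globalization. So (2), (3) and (4) all fail.

### 5.3. Failure of uniqueness

Take $n=1$ in §5.1. Extend $\alpha$ entrywise to $\operatorname{Mat}_2(A)$, with trivial twisting. One globalization is $(\operatorname{Mat}_2(B),\beta,1)$. We construct a second.

Put $c_g=1_g\tau(1,g)$ and $d_g=\operatorname{diag}(c_g,1_g)\in\operatorname{Mat}_2(D_g)^\times$. The cocycle identity gives
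$$d_g\,\alpha_g(1_{g^{-1}}d_h)=1_gd_{gh}.\tag{5.1}$$
Hence $\alpha'_g=\operatorname{Ad}(d_g)\alpha_g$ is an untwisted unital partial action. Let $(B',\beta',1)$ be its enveloping action. Perturb this by $\eta_g=d_g^{-1}+1-1_g$, obtaining $(B',\beta'',u'')$.

Then $\beta''_g$ extends $\alpha_g$, and $\beta''_g$ and $\beta'_g$ have the same image on $\operatorname{Mat}_2(A)$. By (5.1),
$$1_g1_{gh}u''_{g,h}=\alpha_g(1_{g^{-1}}d_h^{-1})\,d_g^{-1}d_{gh}=1_g1_{gh}.$$
So $(B',\beta'',u'')$ is a globalization of $\alpha$.

Suppose the two globalizations are equivalent. Composing perturbations, we obtain an isomorphism $\Phi:B'\to\operatorname{Mat}_2(B)$ that is the identity on $\operatorname{Mat}_2(A)$, and elements $\varepsilon_g\in\mathrm{GL}_2(Q)$, such that
$$\Phi\beta'_g\Phi^{-1}=\operatorname{Ad}(\varepsilon_g)\beta_g,\qquad\varepsilon_{gh}=\varepsilon_g\beta_g(\varepsilon_h).$$
The first equation shows that $\operatorname{Ad}(\varepsilon_g)=\operatorname{Ad}(d_g)$ on $\operatorname{Mat}_2(D_g)$. Thus $1_g\varepsilon_g=a_gd_g$ for some $a_g\in D_g^\times$, and
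$$1_g\det\varepsilon_g=a_g^2c_g.\tag{5.2}$$

For $S\in Y$, let $\varphi_S(g,h)$ be the reduction modulo $2$ of the chain
$$\deg\big(\det\varepsilon_h(S)\big)-\deg\big(\det\varepsilon_g(S)\big)\in N_S.$$
This is locally constant in $S$ and satisfies (R2). It satisfies (R3) because $\varepsilon$ is a cocycle. By (5.2), $\varphi_S(1,g)=\partial(1,g)$ whenever $1,g\in S$, and equivariance then gives (R1).

Lemma 4.5 yields a rule of degree $1$ over $\mathbb F_2$. This contradicts Theorem 4.2 with $m=1$.

In the C\*-case, use the C\*-enveloping actions and note that $d_g$ and $\eta_g$ are unitary. An equivalence would restrict to an equivalence of the algebraic sums, which we have just excluded. So (5) fails in both settings. ∎

## 6. Proofs of Theorems C and D

### 6.1. Two resolutions

Let $\mathcal O$ be the algebra of locally constant functions $2^G\to K$. Let $e_g\in\mathcal O$ be the indicator function of $\{S:g\in S\}$. The products $e_E=\prod_{g\in E}e_g$, for finite $E\subseteq G$, form a $K$-basis. Thus $\mathcal O$ is the universal commutative $K$-algebra on the idempotents $e_g$.

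Put $R=\mathcal O\rtimes G$. Evaluation at $\emptyset$ gives an exact sequence of left $R$-modules
$$0\to L\to\mathcal O\to K\to0,\qquad L=\sum_ge_g\mathcal O.\tag{6.1}$$

For $n\ge0$ define, with the diagonal action of $G$,
$$F_n=\mathcal O\otimes_KC_n(G),\qquad P_n=\bigoplus_{\sigma\in G^{n+1}}\mathcal Oe_\sigma\otimes\sigma\ \subseteq F_n.$$
The complex $F_\bullet$ is a free $R$-resolution of $\mathcal O$. Elements of $F_n$ are locally constant functions $c:2^G\to C_n(G)$. Those in $P_n$ are the ones with $c(S)\in C_n(S)$ for all $S$.

The subcomplex $P_\bullet$ is a projective resolution of $L$. Projectivity follows from
$$P_n\cong\bigoplus_{\sigma=(1,g_1,\dots,g_n)}Re_\sigma.\tag{6.2}$$
The map $P_0\to L$ is clearly onto. For exactness, let $c\in P_n$ be a cycle of the augmented complex. Choose a finite set $E$ that determines $c$ and contains all vertices occurring in its values. Partition $2^G$ according to $S\cap E$. On the piece where $S\cap E=\emptyset$ we have $c=0$. On each other piece, cone off from a vertex of $S\cap E$.

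We use the Jensen–Osofsky theorem [Je, O]: *a flat module with at most $\aleph_m$ generators and relations has projective dimension at most $m+1$.*

**Lemma 6.1.** *If $|G|=\aleph_m$, then $\operatorname{pd}_RK\le\operatorname{hd}_KG+m+1$.*

*Proof.* We may assume that $h=\operatorname{hd}_KG$ is finite. The ideal $RL$ is a directed union of left ideals generated by idempotents. So $KG=R/RL$ is a flat left $R$-module. Flat $KG$-modules are therefore flat over $R$, and $K$ has flat dimension at most $h$ over $R$.

When $K=\mathbb Z$ we have $|R|=\aleph_m$, so $\mathbb Z$ has a free $R$-resolution with all ranks at most $\aleph_m$. It splits over $\mathbb Z$, so tensoring gives such a resolution for any $K$. Its $h$-th syzygy is flat, with at most $\aleph_m$ generators and relations. Apply the Jensen–Osofsky theorem. ∎

### 6.2. Proof of Theorem C

Necessity is Proposition 5.1. For sufficiency, let $\tau$ be a partial $n$-cocycle, with the notation of §2.3.

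Suppose $G$ is countable. Using the idempotents of (3.2), define
$$u(g_0,\dots,g_n)=\tau(s_0,\dots,s_n)\quad\text{on the piece }\prod_i\hat p(g_i,s_i).$$
By (3.2), $u$ is equivariant and restricts to $\tau$. On the piece $\prod_{i=0}^{n+1}\hat p(g_i,s_i)\le z_{s_0}\cdots z_{s_{n+1}}$, the cocycle identity for $u$ is the partial cocycle identity for $\tau$. So $u$ globalizes $\tau$.

Now suppose $|G|=\aleph_m$ and $n>m+\operatorname{hd}_{\mathbb Z}G$. Take $K=\mathbb Z$. The action of $G$ and the operators $e_g$ of §2.3 make $W=M(B)^\times$ an $R$-module. The complexes $\operatorname{Hom}_R(F_\bullet,W)$ and $\operatorname{Hom}_R(P_\bullet,W)$ are the global and partial cochain complexes, and $P_\bullet\subseteq F_\bullet$ induces $\operatorname{res}$. By (6.1), the sequence
$$\operatorname{Ext}^n_R(\mathcal O,W)\xrightarrow{\ \operatorname{res}\ }\operatorname{Ext}^n_R(L,W)\to\operatorname{Ext}^{n+1}_R(\mathbb Z,W)$$
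is exact. The last group vanishes by Lemma 6.1, so $\tau$ is globalizable. ∎

### 6.3. Proof of Theorem D

The partial group algebra $K_{\rm par}G$ is generated by symbols $[g]$ subject to
$$[1]=1,\qquad[g^{-1}][g][h]=[g^{-1}][gh],\qquad[g][h][h^{-1}]=[gh][h^{-1}].$$
Let $\mathcal B$ be the subalgebra generated by the idempotents $[g][g^{-1}]$. It is a left module through $[g]\cdot b=[g]b[g^{-1}]$. By definition [ADK], $\operatorname{cd}^{\rm par}_KG$ is the projective dimension of $\mathcal B$.

We use the following criterion. A module with projective resolution $(P_\bullet,\partial)$ has projective dimension at most $d$ if and only if there is a module map $s:P_d\to P_{d+1}$ with
$$\partial s\partial=\partial\quad\text{on }P_{d+1}.\tag{6.3}$$
Indeed, both conditions say that the cokernel of $P_{d+1}\to P_d$ is projective.

**Step 1: $\operatorname{cd}^{\rm par}_KG=\operatorname{pd}_RL$.** Put $e=e_1$. By Exel's normal form [E2], $K_{\rm par}G$ has the basis $\big(\prod_{g\in E}[g][g^{-1}]\big)[h]$, where $E$ is finite and contains $1$ and $h$. The homomorphism $[g]\mapsto ege$ sends this basis to the basis $e_Eh$ of $eRe$. It therefore identifies $K_{\rm par}G$ with $eRe$, and the module $\mathcal B$ with $e\mathcal O=eL$.

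By (6.2), $eP_\bullet$ is a projective resolution of $eL$. Also
$$\operatorname{Hom}_R(P_i,P_j)=\operatorname{Hom}_{eRe}(eP_i,eP_j),$$
since both are the product of the $e_\sigma P_j$ over $\sigma=(1,g_1,\dots,g_i)$. Criterion (6.3) gives the claim.

**Step 2: the upper bound.** Inducing a projective resolution from $KG$ to $R$ gives $\operatorname{pd}_R\mathcal O\le\operatorname{cd}_KG$. If $|G|=\aleph_m$, then (6.1) and Lemma 6.1 give
$$\operatorname{pd}_RL\le\max\{\operatorname{pd}_R\mathcal O,\ \operatorname{pd}_RK-1\}\le\max\{\operatorname{cd}_KG,\ \operatorname{hd}_KG+m\}.$$

**Step 3: the lower bound.** Suppose $d=\operatorname{pd}_RL$ is finite, and choose $s$ as in (6.3). Evaluation at the fixed point $S=G$ turns (6.3) into the same identity for the $KG$-resolution $C_\bullet(G)$. Hence $d\ge\operatorname{cd}_KG$.

Let $\rho:F_d\to P_d$ be the $R$-linear retraction $f\otimes\sigma\mapsto fe_\sigma\otimes\sigma$. For $c\in C_{d+1}(G)$ put
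$$\varphi_S(c)=\big(\partial s\rho\partial(1\otimes c)\big)(S)\in\partial C_{d+1}(S).$$
Conditions (R2)–(R4) are immediate. If $\sigma\in S^{d+2}$, then by $\mathcal O$-linearity we may replace $1\otimes\sigma$ by $e_\sigma\otimes\sigma\in P_{d+1}$ without changing the value at $S$. Then (6.3) gives $\varphi_S(\sigma)=\partial\sigma$, which is (R1).

So $\varphi$ is a rule of degree $d+1$. Theorem 4.2 gives $d\ge m+\operatorname{hd}_KG$ for every $m<\omega$ with $\aleph_m\le|G|$. This proves the formula when $|G|=\aleph_m$, and rules out finite $d$ when $|G|\ge\aleph_\omega$. ∎
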